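\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Str}{Str}
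\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Noether's problem for exceptional groups]
{Noether's problem for exceptional groups of Lie type
in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $\Gamma$ be one of the
finite groups ${}^2B_2(q)$ ($q\geqslant 8$), $G_2(q)$, ${}^2G_2(q)$,
${}^3D_4(q)$, $F_4(q)$, ${}^2F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, or
$E_7(q)$ with $q$ even, taken in its simply connected version.
We prove that Noether's problem for $\Gamma$ has an affirmative
answer over every field of characteristic $p$ which contains a
specified finite field. In particular, these groups have generic
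polynomials over $\overline{\bF}_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and let $\Gamma$ be a finite group. The group
$\Gamma$ permutes the variables of the rational function field
$k(x_g : g\in\Gamma)$ by translation, and we write $k(\Gamma)$ for
the field of invariants. Noether's problem asks whether $k(\Gamma)$
is purely transcendental over $k$. The answer can be negative even
for algebraically closed $k$ (cf.~\cite{Sa}). For alternating groups
it is affirmative over every field, by a recent theorem of Scavia,
Tschinkel and Zhang~\cite{STZ}. For groups of Lie type, the first
case to consider is the following.

\begin{problem}\label{pbm}
Let $\Gamma$ be a finite group of Lie type in characteristic $p$,
and let $k$ be a sufficiently large field of the same
characteristic. Is $k(\Gamma)$ purely transcendental over $k$?
\end{problem}

For classical groups this goes back to Dickson~\cite{Di}, who
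treated $\GL_n(q)$ and $\SL_n(q)$. Orthogonal and unitary groups,
and various related groups, were treated by Carlisle and
Kropholler~\cite{CK} and by Kemper~\cite{Kem}. These works exhibit
generating invariants of the natural module. A weaker property, the
existence of a generic polynomial, is deduced from Lang's theorem
in~\cite{CFM}, under a vanishing hypothesis on the cohomology of the
ambient algebraic group. The groups $G_2$, $\Spin_8$, $F_4$, $E_6$
and $E_7$ all have non-trivial torsors, so that method does not
apply to them directly. Albert and Maier~\cite{AM} construct
polynomials with many groups of Lie type as Galois groups, and they
leave open whether these are generic. We know of no earlier solution
of problem~\ref{pbm} for the exceptional families, although the case
of the Suzuki groups is an easy consequence of Lang's theorem.

\begin{setup}
Our main results are theorems~\ref{ThRankTwo} and~\ref{ThMain}.
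They answer problem~\ref{pbm} affirmatively for
\[
 {}^2B_2(q),\ \ G_2(q),\ \ {}^2G_2(q),\ \ {}^3D_4(q),\ \
 F_4(q),\ \ {}^2F_4(q),\ \ E_6(q),\ \ {}^2E_6(q),\ \ E_7(2^m),
\]
with no restriction on the characteristic beyond those in the list.
The groups are the simply connected ones. The exceptional families
which we do not settle are $E_8(q)$, and $E_7(q)$ with $q$ odd. We
also do not treat the quotients of $E_6(q)$ and ${}^2E_6(q)$ by a
centre of order $3$.

Write $\Gamma$ as the group of fixed points of an endomorphism $F$
of an algebraic group $G$. In section~\ref{secLang} we compare
$\Gamma$ with a closed subgroup $H\subseteq G$, by fibring a double
quotient in two ways. The subgroup $H$ must account for exactly those
$G$-torsors which are fixed by $F$. The two generic fibres are then
twisted forms of $G/H$ and of $G$, and we need both to be stably
rational. For $G$ of rank two this is quickly checked.

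Section~\ref{secAlbert} supplies the stable rationality of the
twisted forms of $G$ which occur in higher rank. The closest earlier
results that we know are those of Alsaody, Chernousov and
Pianzola~\cite{ACP1,ACP2} and of Thakur~\cite{Th1,Th2}. They prove
$R$-triviality for structure groups of Albert algebras and for
certain groups of type $F_4$. This is weaker than what we need, so we
give a separate argument. Like~\cite{ACP1,Th1}, it uses the
Skolem--Noether theorem of Garibaldi and Petersson~\cite{GP}. In
section~\ref{secTame} we find $H$ for $G=F_4$, and
section~\ref{secMain} completes the proof.
\end{setup}

\begin{setup}\label{conv}
Varieties are geometrically integral. We write $X\sim Y$ for
birational equivalence. We write $X\approx Y$ if
$X\times\bA^{n-\dim X}\sim Y\times\bA^{n-\dim Y}$ for some $n$, and
we then say that the equivalence holds \emph{in dimension $n$}. A
chain of equivalences holds in the largest of the dimensions
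involved. If the base and the generic fibre of a fibration are stably
rational in dimensions $n_1$ and $n_2$, then the total space is
stably rational in dimension $n_1+n_2$.

Let $G$ be a linear algebraic group. We write ${}^EX$ for the twist
of a $G$-variety $X$ by a $G$-torsor $E$. Given a generically free
representation $V$ of $G$, we put
\[
 [X/G]:=(X\times V)/G,\qquad BG:=V/G,
\]
where the quotients are rational quotients. The generic fibre of
$[X/G]\dashrightarrow BG$ is the twist of $X$ by the generic torsor.
Twists of representations are vector spaces. Hence the stable
birational type of $[X/G]$ does not depend on $V$, and it is
unchanged when $X$ is multiplied by a representation or by the
projective space of one (the no-name lemma, cf.~\cite{CTS}). For
$H\subseteq G$ one has $[(G\times^HX)/G]\approx[X/H]$.

We use the following facts over an arbitrary field.
\begin{itemize}
\item[(R1)] The variety of maximal tori of a connected reductive
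group is rational, and the group is birational to the variety of
pairs $(T,t)$ with $t\in T$ (cf.~\cite[\S7]{BS}). Tori of dimension
at most two are rational (cf.~\cite[\S4.9]{Vo}). Hence so are
reductive groups of rank at most two.
\item[(R2)] Let $P$ be a parabolic subgroup of a connected reductive
group $G$. Then $G/P$ is rational, the rational points of $G$ act
transitively on those of $G/P$, and $G$ is birational to the product
of a Levi subgroup of $P$ and an affine space (cf.~\cite{BT}).
\item[(R3)] Weil restriction along an \'etale algebra preserves
rationality.
\end{itemize}
\end{setup}

\section{Quotients by the fixed points of a Frobenius map}
\label{secLang}

\begin{setup}\label{notG}
Let $G$ be a split, simple, simply connected group over $\bF_p$,
with split Frobenius endomorphisms $\phi_q$. Let $F$ be an
endomorphism of one of the following two kinds.
\begin{itemize}
\item $F=\gamma\phi_q$, where $\gamma$ is a graph automorphism of
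order $d\in\{1,2,3\}$. We put $\bF:=\bF_{q^d}$.
\item $F$ is an odd power of the special isogeny of $B_2$, $G_2$ or
$F_4$, so that $F^2=\phi_q$ with $q$ an odd power of $p$. We put
$\bF:=\bF_q$.
\end{itemize}
Then $\Gamma:=G^F$ is a subgroup of $G(\bF)$. Let $k$ be a field
containing $\bF$.

A $G$-torsor $E$ is called \emph{$F$-stable} if $F_*E\cong E$. A
closed subgroup $H\subseteq G$ is called \emph{admissible} if the
following hold over every infinite field $K\supseteq k$.
\begin{itemize}
\item[(i)] If $E$ is $F$-stable, then ${}^E(G/H)$ is stably rational.
\item[(ii)] If $E$ is induced from an $H$-torsor, then $E$ is
$F$-stable and the group $\Aut(E)$ is stably rational.
\item[(iii)] $BH$ is stably rational over $k$.
\end{itemize}
\end{setup}

The next proof uses the familiar device of comparing two quotients
through a double coset space (cf.~\cite{CTS}, \cite[\S5]{CZ}).

\begin{proposition}\label{criterion}
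Let $H\subseteq G$ be admissible. Let $W$ be a faithful
representation of $G$, and let $G$ act on $V:=\End(W)$ by left
multiplication. Suppose that the varieties in \textup{(i)} and
\textup{(ii)} are stably rational in dimension $a$, and that $V/H$
is stably rational in dimension $b$. If
\[
 |\Gamma|\ \geqslant\ \max(2\dim V,\ \dim V+a,\ b),
\]
then $k(\Gamma)$ is purely transcendental over $k$.
\end{proposition}

\begin{proof}
By the Lang--Steinberg theorem~\cite{St}, the map
$g\mapsto gF(g)^{-1}$ identifies $G/\Gamma$ with $G$. Left
translation becomes the action $h\cdot x=hxF(h)^{-1}$. Thus
${}^E(G/\Gamma)$ is the variety of isomorphisms $F_*E\to E$.

Consider
\[
 \Xi\ :=\ (V\times G/H\times G/\Gamma)/G
\]
with its projections to $V/\Gamma$ and to $V/H$. The generic fibre
of the first is ${}^E(G/H)$, where $E$ is induced from a
$\Gamma$-torsor. Since $F$ is the identity on $\Gamma$, this $E$ is
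$F$-stable, and (i) applies. The generic fibre of the second is
${}^{E'}(G/\Gamma)$, where $E'$ is induced from an $H$-torsor. By
(ii) it is isomorphic to $\Aut(E')$ and is stably rational. Hence
\[
 (V/\Gamma)\times\bA^a\ \sim\ (V/H)\times\bA^a .
\]

Let $V_0\subseteq V$ be the span of $\Gamma$. It is a faithful
quotient of the regular representation $k\Gamma$, and
$V_0/\Gamma\approx V/\Gamma$ in dimension $2\dim V$. So
$V_0/\Gamma$ is stably rational in dimension $|\Gamma|$. The generic
fibre of $k\Gamma/\Gamma\dashrightarrow V_0/\Gamma$ is a torsor
under a vector space, and so it is an affine space. Therefore
$k\Gamma/\Gamma$ is rational.
\end{proof}

Two observations restrict the $F$-stable torsors.

\begin{lemma}\label{perfect}
Let $E$ be an $F$-stable torsor over $K$, and let $X$ be a
$G$-variety defined over $\bF_p$. If ${}^EX$ has a point over the
perfect closure of $K$, then it has a $K$-point.
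\end{lemma}

\begin{proof}
Choose a power $r$ of $p$ such that $\phi_r$ is a power of $F$ and
${}^EX$ has a point over $K^{1/r}$. The $r$-th power map is a field
isomorphism $K^{1/r}\to K$. It carries $E_{K^{1/r}}$ to the
Frobenius pull-back $E^{(r)}$. The relative Frobenius morphism
$E\to E^{(r)}$ shows that $E^{(r)}\cong(\phi_r)_*E$, and this is
isomorphic to $E$.
\end{proof}

\begin{lemma}\label{rost}
Suppose that $F^2=\phi_q$. Then the Rost invariant satisfies
$r_G(F_*E)=q\cdot r_G(E)$.
\end{lemma}

\begin{proof}
A homomorphism of simple, simply connected groups multiplies the Rost
invariant by its Rost multiplier. This is the factor by which it
scales the normalized invariant quadratic form on cocharacters
(cf.~\cite[Part~II, \S\S7,\,9]{GMS}). The factor is $q^2$ for
$\phi_q$, and hence it is $q$ for $F$.
\end{proof}

\begin{theorem}\label{ThRankTwo}
Let $\Gamma$ be ${}^2B_2(q)$ with $q\geqslant8$, or $G_2(q)$, or
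${}^2G_2(q)$. Then $k(\Gamma)$ is purely transcendental over every
field $k\supseteq\bF_q$.
\end{theorem}

\begin{proof}
Suppose that $p=2$. All $\Sp_4$-torsors are trivial, and octonion
algebras over a perfect field of characteristic $2$ are split. By
lemma~\ref{perfect}, all $F$-stable torsors are trivial. So $H=1$ is
admissible.

Suppose that $p$ is odd, so that $G=G_2$. In an octonion algebra,
consider the triples of lines $([x],[y],[z])$ with
\[
 x\perp 1,\qquad y\perp 1,x,\qquad z\perp 1,x,y,xy .
\]
Up to birational equivalence they form a tower of projective bundles
of dimension $6+5+3=14$. In the split algebra, the stabilizer of a
triple of anisotropic lines is a subgroup
$A\cong\{\pm1\}^3$, which we may take inside $G_2(\bF_p)$. Hence
every twist of $G_2/A$ is rational. Torsors induced from $A$ are
$\phi_q$-stable. In the Ree case all $G_2$-torsors are $F$-stable by
lemma~\ref{rost}, because the Rost invariant of $G_2$ has order $2$
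and classifies octonion algebras (cf.~\cite[\S33]{KMRT}). Forms of
$G_2$ are rational by (R1), and $V/A$ is rational because $A$ acts
diagonally. So $H=A$ is admissible.

In each case proposition~\ref{criterion} applies with
$\dim V\leqslant49$, $a\leqslant14$ and $b=\dim V$, while
$|\Gamma|\geqslant1512$.
\end{proof}

\section{Groups attached to an Albert algebra}\label{secAlbert}

In this section $K$ is an infinite field of any characteristic. Our
general references are~\cite{GPR} and~\cite[Ch.~IX]{KMRT}.

\begin{setup}\label{notJ}
Let $J$ be an Albert algebra over $K$, with norm $N$, trace $\tr$ and
adjoint $x\mapsto x^\#$. Let
$\Str(J)\supset\Isom(J)\supset\Aut(J)$ be the groups of similarities
of $N$, of isometries of $N$, and of automorphisms of $J$. They are
connected reductive, of dimensions $79$, $78$ and $52$, and
$\Aut(J)$ is the stabilizer of $1$ in $\Str(J)$. For invertible $x$,
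the operator $U_x$ lies in $\Str(J)$ and has multiplier $N(x)^2$. Let
$\cP\subset\bP(J)$ be the variety of rank one lines. It is projective
homogeneous under $\Str(J)$, of dimension $16$. It has a $K$-point
if and only if $N$ is isotropic, that is, if and only if $J$ is
reduced.

Let $L\subset J$ be a cubic \'etale subalgebra. Its orthogonal
complement $C$ is a free $L$-module of rank $8$ with a non-singular
quadratic form $Q\colon C\to L$. These structures descend from the
case $L=K^3$. In that case $C=C_1\oplus C_2\oplus C_3$ is the Peirce
decomposition,
\[
 N(x+v)=x_1x_2x_3-\sum_i x_iQ_i(v_i)+N(v)\qquad(x\in L,\ v\in C),
\]
and $N(v)$ is trilinear in $v_1,v_2,v_3$. The pointwise stabilizer
$D=\Aut(J/L)$ is a form of $\Spin_8$. For $v\in C$, let $v^\natural$
be the $C$-component of $v^\#$, and put
\[
 B(v)\ :=\ L+L\cdot v+L\cdot v^\natural .
\]

There is an octonion algebra $O$ over $K$ which is the coordinate
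algebra of $J$ over every field that reduces $J$ (cf.~\cite{PR1}).
Let $\pi$ be its norm form. It depends only on the similarity class
of $N$. If $e\in J$ is a primitive idempotent, then
\begin{equation}\label{ten}
 \bigl(x\mapsto N(e+x)\bigr)\ \cong\ \mathbb{H}\perp\lambda\pi
 \quad\text{on the Peirce $0$-space of $e$}
\end{equation}
for some $\lambda\in K^\times$, where $\mathbb{H}$ is the hyperbolic
plane. Indeed, this form is the derivative of $N$ in the direction
$e$, modulo its radical. By (R2) its similarity class is independent
of $[e]\in\cP(K)$, and for a diagonal idempotent the formula is
immediate.
\end{setup}

\begin{setup}\label{notM}
We realize the split Albert algebra as $J_0=\Mat_3^{\oplus3}$, with
unit $(1,0,0)$ and norm
\[
 N(a,b,c)=\det a+\det b+\det c-\tr(abc).
\]
Put $F_4=\Aut(J_0)$. Let $B_0$ be the first summand, and let $L_0$
be its diagonal subalgebra. The formulas
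\[
 (g,h)(a,b,c)=(gag^{-1},gbh^{-1},hcg^{-1}),\qquad
 \theta(a,b,c)=(a^t,c^t,b^t)
\]
define subgroups $M^\circ=(\SL_3\times\SL_3)/\mu_3$ and
$M=M^\circ\rtimes\langle\theta\rangle$ of $F_4$. Let $S$ be the
second factor $\SL_3$.

For a matrix $v=(a_{ij})\in B_0$ with zero diagonal, put
$z=a_{12}a_{23}a_{31}$ and $z'=a_{21}a_{32}a_{13}$. With respect to
$L_0$ one has
\[
 Q(v)=(a_{23}a_{32},\ a_{31}a_{13},\ a_{12}a_{21}),\qquad
 N(v)=z+z'.
\]
In each two-dimensional Peirce space of $B_0$, the determinant of the
components of $v$ and $v^\natural$ is $\pm(z-z')$. Hence
$B(v)=B_0$ if $z\neq z'$.
\end{setup}

\begin{lemma}\label{stab}
\begin{itemize}
\item[(a)] The scheme-theoretic stabilizer of $B_0$ in $F_4$ is $M$,
and its pointwise stabilizer is $S$.
\item[(b)] For general $v\in C$, the pair $(J,B(v))$ is the twist of
$(J_0,B_0)$ by an $M$-torsor, and the stabilizer of $v$ in $D$ is the
corresponding twist of $S$.
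\item[(c)] The map $F_4\times^MB_0^2\to J_0^2$ is birational.
\end{itemize}
\end{lemma}

\begin{proof}
The non-zero weights of $J_0$ are the short roots. Those of $B_0$
form a subsystem of type $A_2$, and the roots orthogonal to it are
the roots of $S$. Let $\alpha$ be a root which is not a root of $M$.
Then $B_0$ contains a weight vector $x_\beta$ with
$\langle\beta,\alpha^\vee\rangle=-1$. Since $\beta-\alpha$ is not a
weight, $X_{-\alpha}X_\alpha x_\beta=x_\beta$. So $X_\alpha x_\beta$
is non-zero, and its weight does not occur in $B_0$. The stabilizer
of $B_0$ therefore has the same Lie algebra as $M$. It is thus smooth
with identity component $M^\circ$. As $M$ is the normalizer of
$M^\circ$, part (a) follows.

For (b) we may assume $(J,L)=(J_0,L_0)$. If $v\in C\cap B_0$ has
$z\neq z'$, then its stabilizer in $D$ is $S$ by (a), and its orbit
has dimension $20$. The $D$-invariant map $(Q,N)\colon C\to\bA^4$ is
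dominant on $C\cap B_0$. So these orbits fill a dense subset of $C$.

For (c), let $(x,y)$ be a general pair, put $L=K[x]$, and let $v$ be
the component of $y$ in $L^\perp$. On a general pair from $gB_0$,
the subspace $B(v)$ is $gB_0$. By (a), this gives a rational left
inverse to our map. Both varieties have dimension $54$.
\end{proof}

The next lemma is a cohomological form of the Skolem--Noether theorem
for nine-dimensional subalgebras (cf.~\cite{PST,Pe}). We prove it in
the form that we need.

\begin{lemma}\label{witt}
Let $J$ and $S'$ be the twists of $J_0$ and $S$ by an $M$-torsor over
$K$. Then $H^1(K,S')\to H^1(K,\Str(J))$ has trivial kernel.
\end{lemma}

\begin{proof}
Let $\eta$ lie in the kernel, and suppose first that $K$ has
characteristic $0$. The group $\Str(J)$ is a Levi subgroup of a
simply connected group of type $E_7$, and the inclusion of $S'$ in
that group has Rost multiplier $1$. So the Rost invariant of $\eta$
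vanishes.

Write $S'=\SU(\mathcal B,\tau)$, where $\mathcal B$ has degree $3$
over a quadratic \'etale algebra $K'$. The class $\eta$ is given by a
pair $(s,z)$ with $s=\tau(s)\in\mathcal B^\times$ and
$\Nrd(s)=z\bar z$, modulo
$(s,z)\mapsto(as\tau(a),\Nrd(a)z)$ (cf.~\cite[\S29.D]{KMRT}). Over
$K'$ the Rost invariant is $\pm[\mathcal B]\cup(z)$. By
\cite[Th.~12.2]{MS}, its vanishing means that $z$ is a reduced norm.
This finishes the proof if $K'$ is split. Otherwise it allows us to
take $z=1$.

Over an extension of degree $1$ or $3$ which splits $\mathcal B$, the
elements $1$ and $s$ define two hermitian forms of rank $3$. The
difference of their trace forms lies in $I^3$, and its Arason
invariant is the Rost invariant (cf.~\cite[\S31.B]{KMRT}). It
therefore lies in $I^4$. Having dimension $12$, it is hyperbolic, and
the two hermitian forms are isometric. Isometry descends along
extensions of odd degree~\cite{BL}, so $s=a\tau(a)$ for some $a$. Thus
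$\eta=(1,u)$, where $u$ is a reduced norm and $u\bar u=1$. The
reduced norms of unitary elements are the quotients $y/\bar y$ with
$y\in\Nrd(\mathcal B^\times)$ (cf.~\cite[Prop.~6.1]{Me1}). They
include $u^2=u/\bar u$ and $u^3=\Nrd(u)$, and hence $u$. So $\eta$ is
trivial.

In positive characteristic, let $R$ be a Cohen ring of $K$. The split
groups involved are smooth over $\bZ$, so the $M$-torsor and $\eta$
lift to $R$. By Hensel's lemma, the lift of $\eta$ induces the
trivial torsor under the structure group. By the first case, it is
trivial over the fraction field of $R$. A generically trivial torsor
under a reductive group over a discrete valuation ring is trivial
(Nisnevich; cf.~\cite{Guo}). Hence $\eta$ is trivial.
\end{proof}

Fix $L\subset J$. Let $\cN\subset\Str(J)$ be the group of those
$\varphi$ whose restriction to $L$ is multiplication by an element
$w(\varphi)\in L^\times$. The kernel of $w$ is $D$, and $w(U_y)=y^2$
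for $y\in L^\times$. So there is an exact sequence
\[
 1\to D\to\cN\to R_{L/K}\Gm\to1 .
\]
Let $\cN_w$ be the fibre over $w\in L^\times$. Over an algebraic
closure, $\cN_w=U_yD$ with $y^2=w$, and $U_y$ acts on $C$ as
multiplication by $y^\#$. Hence, for $\varphi\in\cN_w$ and $v\in C$,
\begin{equation}\label{sim}
 \varphi v\in C,\qquad Q(\varphi v)=w^\#Q(v),\qquad
 N(\varphi v)=N(w)N(v).
\end{equation}

\begin{proposition}\label{fibre}
If $w^\#Q\cong Q$, then $\cN_w\times\bA^{24}$ is rational. In
particular, $D\times\bA^{24}$ is rational.
\end{proposition}

\begin{proof}
Put $\mu=w^\#$ and $\nu=N(w)$, so that $N(\mu)=\nu^2$. Let
\[
 Y\ :=\ \{(v,v')\in C^2 : Q(v')=\mu Q(v)\}.
\]
This is the Weil restriction of an isotropic quadric cone, so it is
rational of dimension $45$. Let $Z\subset Y$ be the closure of the
image of
\[
 \cN_w\times C\to Y,\qquad(\varphi,v)\mapsto(v,\varphi v).
\]
By lemma~\ref{stab}(b), the fibre over the generic point of $Z$ is a
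torsor under a twist $S'$ of $S$. It is a coset in $\Str(J)$, so it
is trivial by lemma~\ref{witt}. Since $S'$ is rational by (R1),
\[
 \cN_w\times\bA^{24}\ \sim\ Z\times\bA^8 .
\]
Thus $\dim Z=44$. By~\eqref{sim}, $Z$ is a component of the divisor
on $Y$ defined by $f(v,v'):=N(v')-\nu N(v)$.

Let $\tilde L=L[t]/(t^2-\mu)$ act on $C^2$ by $t(v,v')=(v',\mu v)$.
The element $a+bt$ multiplies $Q(v')-\mu Q(v)$ by $a^2-\mu b^2$, so
$Y$ is stable under $\tilde L$. Let $\cA$ be the closure, in the
Grassmannian, of the set of six-dimensional subspaces $\tilde Ly$
with $y\in Y$. The points $y$ with $\dim\tilde Ly=6$ form an open
subset both of $Y$ and of the tautological bundle over $\cA$. Hence
$\cA\times\bA^6$ is rational. On $\tilde Ly$ the function $f$ is
trilinear, so it defines a divisor of type $(1,1,1)$
\[
 \Sigma_y\ =\ \{(a:b) : f((a+bt)y)=0\}\ \subset\ R_{L/K}\bP^1 .
\]

We examine one such divisor over an algebraic closure. Rescaling
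$v'$, we may assume that $w=1$. In $B_0$, take
$v=E_{12}+E_{23}+E_{31}$ and $v'=cv^t$, where $c^3\neq0,1$. For
$y=(v,v')$ we find
\[
 f((a+bt)y)\ =\ (c^3-1)(a_1a_2a_3-b_1b_2b_3).
\]
So $\Sigma_y$ is a smooth del Pezzo surface of degree $6$. At a
general zero of $f$ in $\tilde Ly$, the two matrices $av+bv'$ and
$av'+bv$ have the same $Q$, $z$ and $z'$. They are therefore
conjugate under the diagonal torus, and this zero lies in $Z$. The
divisor $f=0$ is smooth over $\cA$ at such a point. It follows that
$Z$ dominates $\cA$, and that its generic fibre is birationally an
$R_{L/K}\Gm$-torsor over a smooth sextic del Pezzo surface $\Sigma$.

The complement $\Sigma^\circ$ of the six lines of $\Sigma$ is a
torsor under a two-dimensional torus (cf.~\cite[\S30]{Ma}). Over an
extension of degree $1$ or $3$, the algebra $L$ has a factor of
degree one. Projection away from the corresponding $\bP^1$ then
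shows that $\Sigma$ is rational. So the class of $\Sigma^\circ$ is
killed by $3$.

On the other hand, the equations $s^2=\mu$ and $N(s)=\nu$, for
$s\in L$, define a finite scheme of length $4$. For such an $s$ we
have $(s+t)(v,v')=(u,su)$ with $u=sv+v'$, and
\[
 f(u,su)=(N(s)-\nu)N(u)=0 .
\]
Thus $(s:1)$ lies on $\Sigma$. It lies off the six lines in the
example above, and hence also in the generic fibre. So
$\Sigma^\circ$ has a point of degree prime to $3$, and it is a
trivial torsor. By (R1) and Hilbert's theorem 90,
$Z\sim\cA\times\bA^5$. Therefore $Z\times\bA^8$ is rational.
\end{proof}

\begin{lemma}\label{sphere}
The hypersurface $\{N=1\}\subset J$ is stably rational in
dimension $27$.
\end{lemma}

\begin{proof}
The map $x\mapsto K[x]$ to the Grassmannian makes $J$ birational to a
vector bundle of rank $3$ over its image. On $\{N=1\}$, its generic
fibre is a two-dimensional torus, which is rational.
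\end{proof}

\begin{proposition}\label{groups}
The groups $\Aut(J)$, $\Str(J)$ and $\Isom(J)$ are stably rational,
in dimensions $100$, $132$ and $159$ respectively.
\end{proposition}

\begin{proof}
\emph{The group $\Aut(J)$.} A maximal torus lies in a unique
subgroup of the form $\Aut(J/L)$, namely the one generated by its
long root subgroups. The variety of maximal tori therefore fibres
over the variety $\mathcal D$ of these subgroups, and the fibres are
their varieties of maximal tori. By (R1), $\mathcal D$ is stably
rational in dimension $48$, and $\Aut(J)$ is birational to the total
space of the tautological group over $\mathcal D$. Now apply
proposition~\ref{fibre} to the generic fibre.

\emph{The group $\Str(J)$.} Fix $L\subset J$. The diagonal idempotent
of $L\otimes L$ defines a $K$-point $\xi_0$ of $R_{L/K}(\cP_L)$. This
variety has dimension $48$, and it is rational by (R2) and (R3). The
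stabilizer of $\xi_0$ is $\cN$, of dimension $31$, so its orbit $X$
is open.

An \emph{isotopic embedding} $L\to J$ is a unital embedding of $L$
in an isotope of $J$. The theorem of Garibaldi and
Petersson~\cite[Th.~B]{GP} says that, over any field, two isotopic
embeddings $i,i'$ are related by $\varphi(i'(y))=i(uy)$ for some
rational point $\varphi$ of $\Str(J)$ and some $u\in L^\times$. Let
$\xi$ be a point of $X$ over an extension of $K$, spanned by
$e\in J\otimes L$. The map $y\mapsto\tr_{L/K}(ye)$ is an isotopic
embedding, as one sees over an algebraic closure. Comparing it with
the inclusion of $L$, we get $\xi=\varphi\xi_0$ with $\varphi$
defined over the same field as $\xi$. Taking for $\xi$ the generic
point gives
\[
 \Str(J)\ \sim\ \cN\times\bA^{48}.
\]

We claim that $w^\#Q\cong Q$ if and only if $w^\#$ is a value of
$\pi_L$. Work over a factor $L'$ of $L$, and write
$L\otimes L'=L'\times L''$. By~\eqref{ten},
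$N_{L''/L'}\perp-Q\cong\mathbb{H}\perp\lambda\pi$ over $L'$. The
$L'$-component of $w^\#$ is a norm from $L''$, so it is a similarity
factor of $N_{L''/L'}$. By Witt cancellation, it is a similarity
factor of $Q$ if and only if it is one of $\pi$. The similarity
factors of a Pfister form are its non-zero values, and the claim
follows.

Let
\[
 \cW\ :=\ \{(w,x)\in L^\times\times O_L : \pi(x)=w^\#\},
\]
and form the fibre product of $\cN$ and $\cW$ over $R_{L/K}\Gm$. By
the claim and~\eqref{sim}, its generic fibre over $\cN$ is the Weil
restriction of a quadric with a point. By the claim and
proposition~\ref{fibre}, its generic fibre over $\cW$ is stably
rational in dimension $52$.

Put $\nu=N(w)$, so that $w=\nu/\pi(x)$. This identifies $\cW$ with
the variety of pairs $(x,\nu)$ such that
$N_{L/K}(\pi(x))=\nu^2\neq0$. For $a\in O$, the substitution
\[
 x'=xa,\qquad r=\nu\,\pi(a),\qquad a'=ra
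\]
is a birational map from $\cW\times O$ to
\[
 \{(x',a',r)\in O_L\times O\times\bA^1 :
 \pi(a')=N_{L/K}(\pi(x'))\}.
\]
Norms of similarity factors are similarity factors (Scharlau's norm
principle, cf.~\cite[\S20]{EKM}). So the quadric in $a'$ has a point
over $K(x')$, and $\cW\times O$ is rational of dimension $32$. Hence
$\Str(J)$ is stably rational in dimension $48+52+32$.

\emph{The group $\Isom(J)$.} Consider the pairs
$(g,x)\in\Str(J)\times J$ such that $g$ has multiplier $N(x)$. The
two maps $(g,x)\mapsto(N(x)^{-1}gU_x,\,x)$ and
$(g,x)\mapsto(g,\,g^{-1}x)$ give
\[
 \Isom(J)\times J\ \sim\ \Str(J)\times\{N=1\}.
\]
Lemma~\ref{sphere} completes the proof.
\end{proof}

\section{Albert algebras fixed by Frobenius}\label{secTame}

In this section all fields have characteristic $p>0$. If $p=2$, they
are assumed to contain a primitive cube root of unity $\omega$. The
field $K$ is still infinite.

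\begin{setup}
Call an Albert algebra $J$ \emph{tame} if $p\geqslant5$, or if $p=3$
and $J$ is reduced, or if $p=2$ and $\pi$ is hyperbolic. Tameness is
preserved by field extensions, and it depends only on the similarity
class of $N$.

Let $D_0=\Aut(J_0/L_0)\cong\Spin_8$. The stabilizer in $D_0$ of a
pair of unit vectors of $C_1$ and $C_2$ is $G_2$, and
\begin{equation}\label{spheres}
 D_0/G_2\ \cong\ \{Q_1=1\}\times\{Q_2=1\}.
\end{equation}
With $A\subset G_2$ as in the proof of theorem~\ref{ThRankTwo}, we
define a subgroup of $F_4$ over $\bF_p$ by
\[
 H_p\ :=\
 \begin{cases}
  F_4 & \text{if } p\geqslant5,\\
  A\times Z(D_0)\cong\{\pm1\}^5 & \text{if } p=3,\\
  M^\circ & \text{if } p=2.
 \end{cases}
\]
\end{setup}

\begin{lemma}\label{tame}
Let $E$ be an $F_4$-torsor over $K$, with Albert algebra $J$.
\begin{itemize}
\item[(a)] If $K$ is perfect, or if $E$ is induced from $H_p$, then
$J$ is tame.
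\item[(b)] If $J$ is tame, then ${}^E(F_4/H_p)$ is stably rational in
dimension $52$. In particular, $E$ is induced from $H_p$.
\end{itemize}
\end{lemma}

\begin{proof}
There is nothing to prove for $p\geqslant5$.

Let $p=3$. By lemma~\ref{stab}(c), over an extension of degree at
most $2$ the algebra $J$ contains the Jordan algebra of a central
simple algebra of degree $3$. If $K$ is perfect, that algebra is
split. A cubic form which is isotropic over a quadratic extension is
isotropic, so $J$ is reduced. If $E$ is induced from $H_3$, then $J$
contains $L_0$ and is again reduced. This proves (a).

For (b), use the chain
$F_4\supset D_0\supset G_2\times Z(D_0)\supset H_3$. A point of
${}^E(F_4/D_0)$ consists of a primitive idempotent $e$ and a
primitive idempotent in its Peirce $0$-space. The first ranges over
an open subset of $\cP$, and the second over an open subset of the
isotropic projective quadric~\eqref{ten}. Both are rational. By
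\eqref{spheres}, the next quotient is open in
$\bP(C_1)\times\bP(C_2)$. The last is a twist of $G_2/A$. So
${}^E(F_4/H_3)$ is rational.

Let $p=2$. Over a perfect field $\pi$ is isotropic. An
$M^\circ$-torsor is split by an extension of degree $1$ or $3$, since
$M^\circ/S=\PGL_3$. In that case $\pi$ is isotropic by Springer's
theorem. This proves (a).

For (b), let $\cY$ be the variety of pairs $(x,v)$ in $J$ with
\[
 \tr(x)=\tr(x^\#)=0,\quad N(x)\neq0,\quad
 v\in K[x]^\perp,\quad Q(v)=0 .
\]
Here $K[x]$ is \'etale because $x^3=N(x)$. As $J$ is tame, it splits
over an extension of odd degree. So the quadric defining $x$ is
isotropic. The form $Q$ is isotropic as well: up to sign, it is an
$8$-dimensional subform of the hyperbolic form~\eqref{ten}. Hence
$\cY$ is rational, of dimension $25+21=46$.

In the split case, $\cY$ contains the $10$-dimensional
$M^\circ$-variety
\[
 \cY_0\ :=\ \{(x,v)\in\GL_3\times\GL_3 : xv=\omega vx\}
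 \ \subset\ B_0^2 .
\]
For such a pair, $v$ permutes the eigenlines of $x$ cyclically. So
exactly one of $z,z'$ vanishes, and $B(v)=B_0$. Moreover
$\theta\cY_0$ is disjoint from $\cY_0$, because $\theta$ replaces
$\omega$ by $\omega^{-1}$. As in lemma~\ref{stab}(c), the map
\[
 F_4\times^{M^\circ}\cY_0
 \ =\ F_4\times^M(\cY_0\sqcup\theta\cY_0)\ \longrightarrow\ \cY
\]
has a rational left inverse. It is birational because $36+10=46$.

After twisting by $E$, we obtain a rational map
$\cY\dashrightarrow{}^E(F_4/M^\circ)$. Its generic fibre is the
variety of invertible pairs with $xv=\omega vx$ in a central simple
algebra of degree $3$. There $x$ ranges over a quadric, isotropic by
Springer's theorem, and $v$ over a vector space. So the fibre is
rational, and (b) follows.
\end{proof}

\begin{lemma}\label{frob}
If $J$ is tame, then $(\phi_q)_*E\cong E$ for every power $q$ of $p$.
\end{lemma}

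\begin{proof}
For $p=3$ this holds because $H_3\subset F_4(\bF_3)$. Otherwise $E$
is induced from $M$ by lemma~\ref{stab}(c), and even from $M^\circ$
if $p=2$. Every form of $M^\circ$ has a maximal torus, so $E$ is
induced from the normalizer of the diagonal torus
$T=(T_1\times T_2)/\mu_3$. This normalizer in $M$ is $T\rtimes W_0$,
where
\[
 W_0=\fS_3\times\fS_3\times\langle\theta\rangle\subset F_4(\bF_p).
\]
Here a permutation is sent to its matrix multiplied by its sign.

Thus $E$ is given by a homomorphism $\rho$ from the Galois group to
$W_0$, together with a class $\xi\in H^1(K,{}^\rho T)$. The map
$\phi_q$ sends $(\rho,\xi)$ to $(\rho,q\xi)$, and conjugation by
$\theta$ sends it to $(\rho,-\xi)$. We have $q\equiv\pm1\pmod 6$ if
$p\geqslant5$, and $q\equiv\pm1\pmod 3$ if $p=2$. It therefore
suffices to show that $3\xi=0$ when $\rho$ takes values in
$\fS_3\times\fS_3$. Restriction and corestriction then give $6\xi=0$
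in general.

In that case the twist of $T_i$ is the norm one torus $T_i'$ of a
cubic \'etale algebra $L_i$. Cubing on ${}^\rho T$ factors through
the product of the two maps
\[
 c_i\colon R_{L_i/K}\Gm/\Gm\to T_i',\qquad x\mapsto x^3/N(x).
\]
We show that $c_i$ is zero on $H^1$. The group
$H^1(K,T_i')=K^\times/N(L_i^\times)$ is killed by $3$, so we may pass
to a quadratic extension and assume that $L_i$ is cyclic, with
generator $\sigma$. Then $c_i=(1-\sigma)(1-\sigma^2)$, and $\sigma$
acts trivially on $K^\times/N(L_i^\times)$.
\end{proof}

Over $\mathbb C$, the stable rationality of $BF_4$ is due to
Bogomolov~\cite{Bo}, and that of $B\PGL_3$ is due to
Formanek~\cite{Fo}. We need them over small fields.

\begin{lemma}\label{BH}
The variety $BH_p$ is stably rational over $\bF_p$.
\end{lemma}

\begin{proof}
This is clear for $p=3$. Lemma~\ref{stab}(c) gives $BF_4\approx BM$.
We treat $M$; the proof for $M^\circ$ is the same with $\theta$
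omitted.

Let $\bar M=M/S=\PGL_3\rtimes\langle\theta\rangle$. On pairs of
invertible matrices, the map $(b,c)\mapsto(bc,\det b,\det c)$ is an
$S$-torsor over
\[
 \cU\ :=\ \{(n,z,z')\in\Mat_3\times\bA^2 : zz'=\det n\neq0\}.
\]
Hence $BM\approx[\cU/\bar M]$. The equivariant map
\[
 \cU\dashrightarrow\bP(\Mat_3)\times\bA^2,\qquad
 (n,z,z')\mapsto([n],\ z/\tr n,\ z'/\tr n)
\]
is birational, since the equation of $\cU$ becomes linear in $\tr n$.
So $BM\approx B\bar M$.

Diagonalizing a general matrix gives $B\bar M\approx B\bar N$, where
$\bar N=\bar T\rtimes(\fS_3\times\langle\theta\rangle)$ is the
normalizer of the diagonal torus $\bar T$ of $\PGL_3$. On matrices
with zero diagonal, the map $v\mapsto(Q(v),z,z')$ of~\ref{notM} is
generically a $\bar T$-torsor over $\{zz'=Q_1Q_2Q_3\}$. The same
substitution as before shows that
$B\bar N\approx B(\fS_3\times\fS_2)$. This is stably rational by the
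theorem on symmetric functions.
\end{proof}

\section{Exceptional groups of higher rank}\label{secMain}

\begin{theorem}\label{ThMain}
In the situation of~\ref{notG}, let $\Gamma$ be one of
\[
 {}^3D_4(q),\quad {}^2F_4(q),\quad F_4(q),\quad E_6(q),\quad
 {}^2E_6(q),\quad E_7(q)\ \text{with $q$ even}.
\]
Let $k$ be a field containing $\bF$. In the last four cases, assume
also that $\bF_4\subseteq k$ if $q$ is even. Then $k(\Gamma)$ is
purely transcendental over $k$.
\end{theorem}

For type $E_7$ we need one more lemma.

\begin{lemma}\label{E7}
Let $G$ be of type $E_7$ and let $p=2$. Let $P\subset G$ be a
parabolic subgroup with Levi subgroup $\Str(J_0)$. For every
$G$-torsor $E$ over an infinite perfect field $K$, the variety
${}^E(G/P)$ has a $K$-point.
\end{lemma}

\begin{proof}
In characteristic $2$, the $56$-dimensional module of $G$ carries a
non-singular invariant quadratic form. A central cocharacter
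$\lambda$ of the Levi subgroup grades this module in degrees
$3,1,-1,-3$, and the piece of degree $1$ is $J_0$. Let $W^+$ be the
sum of the pieces of positive degree. It is totally singular of
dimension $28$.

For general $u\in W^+$, the component in $J_0$ has non-zero norm, so
it is semistable for $E_6$. Hence $\lambda$ is an optimal
destabilizing cocharacter of $u$, and $P$ is the parabolic subgroup
canonically attached to $u$ (cf.~\cite{Kf}, \cite[\S12]{Ki}). The
translates of these vectors therefore form a set of dimension
$27+28=55$, which is dense in the quadric cone.

Over the perfect field $K$, the twisted quadric is isotropic, so its
$K$-points are dense. The parabolic subgroup attached to a general
$K$-point is Galois invariant. As $K$ is perfect, it gives a
$K$-point of ${}^E(G/P)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{ThMain}]
We exhibit an admissible subgroup $H$ in each case. Throughout, $E$
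denotes an $F$-stable torsor over an infinite field $K\supseteq k$.

\smallskip
\emph{Type ${}^3D_4$.} Here $G=D_0$, and $\gamma$ permutes the three
spaces $C_i$ cyclically and fixes $G_2$ pointwise. If $p=2$, then
by~\eqref{spheres} every torsor over a perfect field is induced from
$G_2$, and so it is trivial. By lemma~\ref{perfect}, $H=1$ is
admissible.

If $p$ is odd, we take $H=A$. The torsor $E$ gives three quadratic
spaces $(C_i,Q_i)$ and a bilinear map $C_1\times C_2\to C_3$ with
$Q_3(v_1v_2)=Q_1(v_1)Q_2(v_2)$. Frobenius pull-back preserves the
class of a quadratic form, because $a^q/a$ is a square. Hence
$F$-stability gives $Q_1\cong Q_2\cong Q_3$. If this form represents
$a\neq0$, then it represents $a^2$, and so it represents $1$.
By~\eqref{spheres}, ${}^E(G/G_2)$ is rational, and therefore so is
${}^E(G/A)$. This is (i). Condition (ii) follows from
$A\subset\Gamma$ and proposition~\ref{fibre}, and (iii) is clear.

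\smallskip
\emph{Type ${}^2F_4$.} Let $J$ be the Albert algebra of $E$. The form
$\pi$ is isomorphic to its Frobenius pull-back, so it is hyperbolic.
By lemma~\ref{rost}, $(q-1)\,r_G(E)=0$. Since $q\equiv2\pmod3$, the
$3$-primary part of $r_G(E)$ vanishes. That part is the Serre--Rost
invariant $g_3(J)$, whose vanishing means that $J$ is reduced
(cf.~\cite{PR2}). So $J$ is split, and $H=1$ is admissible.

\smallskip
\emph{Types $F_4$, $E_6$, ${}^2E_6$ and $E_7$.} We have
\[
 F_4\ \subset\ E_6=\Isom(J_0)\ \subset\ \Str(J_0)\ \subset\ E_7 .
\]
For ${}^2E_6$, we let $\gamma$ be the inverse transpose with respect
to the trace form. It fixes $F_4$ pointwise and inverts the centre
$\mu_3$. In all cases $F$ restricts to $\phi_q$ on $F_4$. Put
$Z=\mu_3$ if $G=E_6$ and $F$ is the identity on the centre, and put
$Z=1$ otherwise. We take
\[
 H'\ :=\ F_4\times Z,\qquad H\ :=\ H_p\times Z .
\]
Condition (iii) follows from lemma~\ref{BH}. A torsor induced from
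$H$ is $F$-stable by lemmas~\ref{tame}(a) and~\ref{frob}. Its
automorphism group is $\Aut(J)$, or $\Isom(J)$, or a group which by
(R2) is birational to $\Str(J)\times\bA^{54}$. So (ii) follows from
proposition~\ref{groups}.

For (i), we first show that ${}^E(G/H')$ is stably rational, and that
any two reductions of $E$ to $H'$ over the same extension of $K$ give
Albert algebras with similar norms. This is trivial for $G=F_4$.

Let $G=E_6$. A torsor is a form of the cubic form $N$, and the Albert
algebra of any reduction has norm similar to that form. The quotient
$G/(F_4\times\mu_3)$ is open in $\bP(J_0)$. This settles the case
$Z=\mu_3$, and it shows that the cubic form of $E$ is always
$\lambda N_J$ for some $\lambda\in K^\times$ and some Albert algebra
$J$. If $Z=1$, then ${}^E(G/H')=\{\lambda N_J=1\}$. By
lemma~\ref{sphere}, it suffices to find a $K$-point on it. For $p=3$
there is one by lemma~\ref{perfect}, since $\lambda$ is a cube in the
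perfect closure. For $p\neq3$, the map $F$ inverts $\mu_3$, so the
cubic form of $F_*E$ represents $\lambda^{-1}$. As $E$ is $F$-stable,
there is an $x$ with $\lambda N_J(x)=\lambda^{-1}$. Then
$\lambda N_J(\lambda x^\#)=1$.

Let $G=E_7$. By lemmas~\ref{E7} and~\ref{perfect}, ${}^E(G/P)$ has a
$K$-point, and so it is rational. The twists of $P/\Str(J_0)$ are
affine spaces, and those of $\Str(J_0)/F_4$ are open in vector
spaces. Hence ${}^E(G/H')$ is rational. By (R2), any two reductions
of $E$ to $P$ are isomorphic. They give isomorphic
$\Str(J_0)$-torsors, that is, similar norms.

In every case, then, $E$ has a reduction to $H'$. By
lemma~\ref{tame}, it has a reduction to $H$ over the perfect closure
of $K$. By lemma~\ref{perfect}, it has one over $K$, and the Albert
algebra of that reduction is tame. It follows that the Albert algebra
at the generic point of ${}^E(G/H')$ is tame too. By
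lemma~\ref{tame}(b), the generic fibre of
${}^E(G/H)\to{}^E(G/H')$ is stably rational. This proves (i).

\smallskip
\emph{Conclusion.} In proposition~\ref{criterion} we may take
$\dim W\leqslant56$. The bounds in sections~\ref{secAlbert}
and~\ref{secTame} allow $a=200$. We may also take $b=10^4$: the proof
of lemma~\ref{BH} uses only auxiliary varieties of dimension at most
$54$, and generically free representations which can be chosen of
dimension at most $56^2$. The smallest group in the theorem is
${}^2F_4(2)$, whose order exceeds $10^7$. So the proposition applies.
\end{proof}

\section{Concluding remarks}

\begin{corollary}
Let $\Gamma$ and $k$ be as in theorem~\ref{ThRankTwo} or
theorem~\ref{ThMain}. Then $k(V)^\Gamma$ is stably rational for every
faithful finite-dimensional $k\Gamma$-module $V$. If $k$ is infinite,
then $\Gamma$ has a generic polynomial over $k$.
\end{corollary}

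\begin{proof}
The first assertion follows from the no-name lemma. The second holds
whenever Noether's problem has an affirmative answer
(cf.~\cite[Ch.~1]{JLY}).
\end{proof}

\begin{remark}
Some input about the algebraic group $G$, such as lemma~\ref{BH},
cannot be avoided. Let $k=\overline{\bF}_p$, and suppose that $p$
does not divide the order of the Weyl group. By~\cite{CGR}, there is
a finite subgroup of $G(k)$ from which all $G$-torsors over extension
fields of $k$ are induced. It lies in $\Gamma=G(\bF_q)$ for suitable
$q$. Now $BG$ is retract rational if and only if $G$-torsors lift
from residue fields to local $k$-algebras (cf.~\cite{Me2}), and the
same holds for $\Gamma$. An affirmative answer to problem~\ref{pbm}
for this $\Gamma$ would therefore imply that $BG$ is retract
rational. For $G=E_8$ this is, as far as we know, an open question.
\end{remark}

For type $E_7$ in odd characteristic, lemma~\ref{E7} fails, and our
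argument gives no control of the anisotropic forms. We are left with
the following.

\begin{question}
Let $q$ be a power of an odd prime $p$, and let $\Gamma$ be the
simply connected group $E_7(q)$. Is $\overline{\bF}_p(\Gamma)$ purely
transcendental over $\overline{\bF}_p$?
\end{question}

\end{document}
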